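# The Exact Integrality Gap of Max-2-LIN(ℤ₂) on the Hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integrality gap of the Goemans–Williamson semidefinite program (SDP) for Max-2-LIN($\mathbb Z_2$) when the constraint graph is the Boolean hypercube. For every $0<\varepsilon\le 0.155$, the worst combinatorial value among instances of SDP value at most $\varepsilon$ tends to $\frac1\pi\arccos(1-2\varepsilon)$ as the dimension grows. This is exactly the guarantee of hyperplane rounding on arbitrary graphs. The limit does not change if one adds triangle inequalities or any fixed number of Sherali–Adams rounds.

## 1 Introduction

Khot's Unique Games Conjecture [Kho02], a proof of which was recently announced in [OAI26], ties the approximability of many problems to the quality of their semidefinite relaxations. The basic example is Max-2-LIN($\mathbb Z_2$), the case of two labels. We measure a solution, integral or fractional, by the fraction of constraints that it *violates*. Put

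$$h(\varepsilon)=\tfrac1\pi\arccos(1-2\varepsilon),$$

so that $h(\varepsilon)\sim\frac2\pi\sqrt\varepsilon$ as $\varepsilon\to0$. The minimum of $(1-h(\varepsilon))/(1-\varepsilon)$ is $\alpha_{GW}\approx0.8786$, attained at $\varepsilon^*\approx0.1554$.

**Theorem 1.1** (Goemans–Williamson [GW95]). *Every instance satisfies $1-\mathrm{OPT}\ge\alpha_{GW}(1-\mathrm{SDP})$. If $\mathrm{SDP}\le\varepsilon\le\varepsilon^*$, then $\mathrm{OPT}\le h(\varepsilon)$.*

On general graphs this is tight [FS02, OW08], and under the Unique Games Conjecture no efficient algorithm does better [KKMO07]. The gap survives triangle inequalities [KV15] and Sherali–Adams rounds [KS09, RS09].

Agarwal, Kindler, Kolla and Trevisan [AKKT15] asked what happens on the hypercube, where the known spectral algorithms are slow. They constructed instances with SDP value at most $\varepsilon$ and combinatorial value $\Omega(\varepsilon^{2/3})$. They also conjectured that triangle inequalities reduce the gap to a constant factor. We know of no later published improvement of their gap. The sum-of-squares algorithm of [BBKSS21] handles the *noisy* hypercube, with a guarantee that deteriorates as the noise rate goes to zero.

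The hypercube is special because its squares generate all of its cycles. An unsatisfiable instance must therefore contain inconsistent squares, and the SDP pays a constant on each of them. So it is not clear that the hypercube can reach the general bound, even up to a constant factor.

### 1.1 Our results

We show that it reaches the general bound exactly. Let $\mathrm{SDP}_k$ be the Goemans–Williamson (GW) SDP together with consistent local distributions on all sets of at most $k$ vertices.

**Theorem (Main).** *Fix $k\ge2$, $\varepsilon\in(0,\frac12)$ and $\zeta>0$. For every sufficiently large $d$ there is a Max-2-LIN($\mathbb Z_2$) instance on $Q_d$ with*

$$\mathrm{SDP}_k\le\varepsilon\qquad\text{and}\qquad \mathrm{OPT}\ge\tfrac1\pi\arccos(1-2\varepsilon)-\zeta .$$

**The GW algorithm.** The case $k=2$ is the GW SDP. In the notation of [AKKT15], it replaces their $(\varepsilon,\varepsilon^{3/2})$ gap by an $(\varepsilon,\varepsilon^2)$ gap. By Theorem 1.1, the bound is optimal, constant included, for every $\varepsilon\le\varepsilon^*$. In particular, the integrality ratio on hypercubes tends to $\alpha_{GW}$.

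**Adding triangle inequalities.** The case $k=3$ includes all triangle inequalities, so these leave the gap curve unchanged. The same instances contradict the conjecture of [AKKT15] on edge-disjoint inconsistent cycles, because the number of such cycles is at most $\mathrm{SDP}_3\cdot|E|$.

**Our techniques.** We start from a random symmetric $n\times n$ matrix. The wedge product $\Phi$ of its $p$ lowest eigenvectors is defined up to sign. The sign flips around the codimension-two set where $\lambda_p=\lambda_{p+1}$ [HL63], and this set plays the role of the inconsistent squares.

The energy of $\Phi$ is $\sum_{a\le p<b}(\lambda_b-\lambda_a)^{-2}$. This sum diverges like $\log n$, which is Anderson's orthogonality catastrophe [And67]; see [VLG02] for random matrices. Almost all of it comes from eigenvalues far from $\lambda_p$. The singular set can therefore be removed at negligible relative cost. The remaining energy is carried by high-dimensional spheres of eigenvectors, on which Borell's theorem gives the sharp constant.

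We turn this gadget into a *resampling game*, in which a move redraws some letters of a random word (Main Lemma). We then show that the hypercube simulates every such game with no loss (Transfer Lemma).

Several ingredients are standard. Spheres as gap instances come from [FS02]. Patching by correlated sampling comes from [KT02], and we use it as in [Raz11]. The repair of almost consistent local distributions follows [RS09]. The simulation uses a finite form of the Aldous–Hoover representation [Ald81], which we derive from weak regularity [FK99].

### 1.2 Organization

Section 2 gives definitions and the results we quote. Section 3 deduces the theorem from the two lemmas and proves the Main Lemma. Section 4 proves the Transfer Lemma. Section 5 lists what remains open.

## 2 Preliminaries

### 2.1 Notation

$Q_d$ is the hypercube on $\mathbb F_2^d$, with edges $\{x,x+e_j\}$ and Hamming distance $|x-x'|$. Finite sets carry the uniform probability measure, which defines inner products of functions on them. The symbol $\preceq$ is the semidefinite order. Operators act coordinatewise on vector-valued functions. Distances between distributions are in total variation.

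### 2.2 Max-2-LIN and its relaxations

An instance $I$ assigns a sign $s_{xx'}$ to each edge. Its combinatorial value is

$$\mathrm{OPT}(I)=\min_{f:Q_d\to\{\pm1\}}\ \mathbb E_{xx'}\,\tfrac12\big(1-s_{xx'}f(x)f(x')\big).$$

**Definition 2.1.** $\mathrm{SDP}_k(I)$ is the minimum of $\mathbb E_{xx'}\frac12(1-s_{xx'}\langle \mathbf y_x,\mathbf y_{x'}\rangle)$ over unit vectors $\mathbf y_x$ with the following property. There are distributions on $\{\pm1\}^X$, for all $|X|\le k$, which are consistent under marginals and satisfy $\mathbb E f(x)f(x')=\langle \mathbf y_x,\mathbf y_{x'}\rangle$.

### 2.3 Resampling games

**Definition 2.2.** A *resampling game* consists of a finite set of states $\Sigma^{\mathcal N}$, a family $\mathcal T$ of subsets of $\mathcal N$ with union $\mathcal N$, called *moves*, and symmetric functions $\sigma_T(w,w')\in[-1,1]$ for $T\in\mathcal T$.

A *$T$-step* is a pair $(w,w')$ in which $w$ is uniform and $w'$ is obtained by redrawing the letters in $T$ uniformly. We require each operator

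$$P_Tg(w)=\mathbb E[\sigma_T(w,w')g(w')\mid w]$$

to be positive semidefinite. The *bias* of the game is $\max_{|g|\le1}\mathbb E_T\langle g,P_Tg\rangle$.

**Definition 2.3.** An *$(L,\eta)$-solution* consists of a unit vector $\Psi(w)$ for each state and a distribution $\mu_X$ on $\{\pm1\}^X$ for each set $X$ of states, such that:

1. the correlation under $\mu_{\{w,w'\}}$ is $\langle\Psi(w),\Psi(w')\rangle$;
2. if $|X|\le L$ and the states of $X$ agree outside the union of some $L$ moves, then for each $X'\subseteq X$ the marginal of $\mu_X$ on $X'$ is within $\eta$ of $\mu_{X'}$.

Its *bias* is the mean of $\sigma_T(w,w')\langle\Psi(w),\Psi(w')\rangle$ over a random move $T$ and a $T$-step.

### 2.4 Results we use

**Borell's theorem** [Bor85]. Let $Y,Y'$ be standard Gaussian vectors with correlation $\rho\in(0,1)$. If $g$ has mean zero and values in $[-1,1]$, then $\mathbb E\,g(Y)g(Y')\le\frac2\pi\arcsin\rho$.

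**Rigidity** [EYY12, Theorem 2.2]. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of a GOE matrix with off-diagonal variance $1$. Let $\bar\lambda_a$ be the $a/n$ quantile of the semicircle law on $[-2\sqrt n,2\sqrt n]$. For fixed $\nu>0$, with probability $1-o(1)$, we have $|\lambda_a-\bar\lambda_a|\le n^{-1/2+\nu}$ for all $a\in[n/4,3n/4]$.

**Matrix Hoeffding bound** [Tro12, Theorem 1.3]. Consider $N$ i.i.d. symmetric $N'\times N'$ matrices with spectrum in $[0,1]$. Their average is within $\eta$ of its mean in operator norm, except with probability at most $2N'e^{-N\eta^2/8}$.

## 3 Main Theorem

The theorem follows from two lemmas.

**Lemma 3.1** (Main Lemma). *For all $\rho\in(0,1)$, $L$ and $\eta>0$, there is a resampling game of bias at most $\frac2\pi\arcsin\rho+\eta$ that has an $(L,\eta)$-solution of bias at least $\rho-\eta$.*

**Lemma 3.2** (Transfer Lemma). *For all $k\ge2$ and $\zeta\in(0,1)$ there are $L$ and $\eta\in(0,\zeta)$ with the following property. Suppose a resampling game has bias at most $\beta$ and an $(L,\eta)$-solution of bias at least $\rho$. Then for all large $d$ there is an instance $I$ on $Q_d$ with*

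$$1-2\,\mathrm{OPT}(I)\le\beta+\zeta,\qquad 1-2\,\mathrm{SDP}_k(I)\ge\rho-\zeta .$$

*Proof of the Main Theorem.* Take $\rho\in(1-2\varepsilon,1)$ and $0<\zeta'\le(\rho-1+2\varepsilon)/2$. The two lemmas give instances with $\mathrm{SDP}_k\le(1-\rho)/2+\zeta'\le\varepsilon$ and

$$\mathrm{OPT}\ge\tfrac12\big(1-\tfrac2\pi\arcsin\rho\big)-\zeta'=\tfrac1\pi\arccos\rho-\zeta'.$$

Choose $\rho$ close enough to $1-2\varepsilon$. ∎

### 3.1 Proof of Lemma 3.1

Write $t=\log(1/\rho)$ and $\beta=\frac2\pi\arcsin\rho$. We may assume that $\eta$ is small. It suffices to prove the two bias bounds with error $O(\sqrt\eta)$, where the constant depends only on $\rho$.

**The gadget.** Give the real symmetric $n\times n$ matrices the norm $\|A\|^2=\frac12\operatorname{tr}A^2$. This space has dimension $m=n(n+1)/2$, and its standard Gaussian measure $\gamma$ is the GOE. A set or function is *spectral* if it depends only on the eigenvalues.

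Let $\Omega$ be a bounded open spectral set on whose closure $\lambda_p<\lambda_{p+1}$. On $\Omega$, the wedge product $\Phi=\mathbf v_1\wedge\dots\wedge\mathbf v_p$ of the lowest eigenvectors is a unit vector. It is defined up to sign and is locally smooth in $A$. By compactness there is a constant $c_\Omega$ with

$$\min_\pm\|\Phi(A)\pm\Phi(A')\|\le c_\Omega\|A-A'\|\qquad(A,A'\in\Omega).\tag{1}$$

The pairs $(A,\pm\Phi)$ form a double cover of $\Omega$. A function on the cover is *odd* if it has opposite values at the two points above each $A$. For odd functions, and for functions on $\Omega$, put

$$\langle F,F'\rangle=\int_\Omega FF'\,d\gamma,\qquad \mathcal E(F)=\int_\Omega|\nabla F|^2\,d\gamma .$$

**Lemma 3.3.** *There exist $n,p,\Omega$, numbers $\Lambda>0$ and $\kappa\ge1$, a smooth nonzero spectral function $u\ge0$ with compact support in $\Omega$, and a finitely supported random operator $H_\alpha$ on odd $L^2$ functions, with $1\preceq H_\alpha\preceq\kappa$, such that:*

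*(a) $\mathcal E(u)\le\eta\Lambda\|u\|^2$ and $\mathcal E(u\Phi)\le(1+\eta)\Lambda\|u\|^2$.*

*(b) $\mathcal E(F)\ge\Lambda\,\mathbb E_\alpha\langle F,H_\alpha F\rangle$ for every odd Lipschitz $F$ with compact support.*

*(c) If $\Omega'\subseteq\Omega$ is spectral, $F$ is odd and $|F|\le1_{\Omega'}$, then $\langle F,\rho^{H_\alpha}F\rangle\le(\beta+\eta)\gamma(\Omega')$ for every $\alpha$.*

We prove this in Section 3.4 and fix its data now.

**One copy.** Let $E_1,\dots,E_m$ be an orthonormal basis of the matrix space, and let $D$ be large. Until the end of Section 3.3, $o(1)$ refers to $D\to\infty$ and is uniform in the later parameters. For $w\in\mathcal B=\{\pm1\}^{m\times D}$ put

$$A(w)=D^{-1/2}\sum_{a,l}w_{al}E_a,\qquad u(w)=u(A(w)).$$

When $A(w)\in\Omega$, choose a sign for $\Phi$ and call the resulting vector $\Phi(w)$. Let $\sigma(w,w')$ be the sign of $\langle\Phi(w),\Phi(w')\rangle$ if both vectors are defined and the product is nonzero. Let it be $1$ otherwise.

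Write $w^i$ for $w$ with bit $i$ flipped. The operator

$$P_ig(w)=\tfrac12\big(g(w)+\sigma(w,w^i)g(w^i)\big)$$

is an orthogonal projection. Put $P=\mathbb E_iP_i$. A superscript $+$ will denote the same operator with all signs replaced by $1$. We have

$$mD\,\langle g,(1-P)g\rangle=\sum_{a=1}^m\mathbb E_{w,l}\left(\frac{g(w)-\sigma(w,w^{al})g(w^{al})}{2/\sqrt D}\right)^2 .\tag{2}$$

A flip moves $A(w)$ by $2/\sqrt D$. By (1), the right side of (2) is therefore a finite-difference energy on the double cover.

**Many copies.** Put $r=\lceil(1+3\eta)tmD/\Lambda\rceil$ and consider $\mathcal B^C$ for large $C$. A random move $T$ picks $r$ distinct copies and one uniform bit in each. Put

$$\sigma_T(w,w')=\prod_c\sigma(w_c,w'_c).$$

Then $P_T=\bigotimes_{i\in T}P_i\succeq0$. Its mean $\bar K$ applies $P$ to each of $r$ random copies.

Let $\mathcal T$ consist of $\lceil C^{5/4}\rceil$ independent moves, and put $K=\mathbb E_{T\in\mathcal T}P_T$. With probability tending to $1$ as $C\to\infty$:

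- every bit belongs to some move;
- any two moves meet at most two common copies, since a given pair fails with probability $O(r^6/C^3)$;
- $\|K-\bar K\|\le\eta$ and $\|K^+-\bar K^+\|\le\eta$, by the matrix Hoeffding bound in dimension $2^{mDC}$.

Fix such a family.

Put $U(w)=\prod_cu(w_c)$. Where $U>0$, put $\Psi(w)=\bigotimes_c\Phi(w_c)$ and

$$\chi(w,w')=\sigma_T(w,w')\langle\Psi(w),\Psi(w')\rangle=|\langle\Psi(w),\Psi(w')\rangle| .$$

For $\tau>0$, let $Z_\tau=\{U^2>\tau\}$ and let $\mathrm{vol}(\tau)$ be its measure. Thus $\int_0^\infty\mathrm{vol}=\|U\|^2$. For a $T$-step $(w,w')$ define

$$\mathrm{loss}_T(\tau)=\Pr[w\in Z_\tau\text{ or }w'\in Z_\tau]-\mathbb E\big[1_{w,w'\in Z_\tau}\,\chi(w,w')\big]\ge0 .$$

The next two lemmas control the vector side and the combinatorial side.

**Lemma 3.4.** $\int_0^\infty\mathbb E_{T\in\mathcal T}\,\mathrm{loss}_T(\tau)\,d\tau\le(1-\rho+O(\sqrt\eta))\|U\|^2$.

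**Lemma 3.5.** *There is a function $\mathrm{vol}^+\ge\mathrm{vol}$ with $\int_0^\infty\mathrm{vol}^+\le(1+\eta^2)\|U\|^2$ such that $\langle g,Kg\rangle\le(\beta+3\eta)\,\mathrm{vol}^+(\tau)$ whenever $|g|\le1_{Z_\tau}$.*

The nonnegative function $\mathbb E_T\mathrm{loss}_T+(\mathrm{vol}^+-\mathrm{vol})/\eta$ has integral at most $(1-\rho+O(\sqrt\eta))\int\mathrm{vol}$. Hence there is a nonempty set $Z=Z_\tau$, of measure $z$, with

$$\mathbb E_T\mathrm{loss}_T\le(1-\rho+O(\sqrt\eta))z,\qquad \langle g,Kg\rangle\le(\beta+O(\eta))z\quad\text{for }|g|\le1_Z .\tag{3}$$

**The game.** Choose $M$ with $(1-z)^M\le\eta$. A state is a tuple $\mathbf w=(w^1,\dots,w^M)$ of *replicas* in $\mathcal B^C$. A move $T\in\mathcal T$ redraws its bits in all replicas, so the alphabet is $\{\pm1\}^M$.

The *patch* of $\mathbf w$ is the first $l$ with $w^l\in Z$, or $0$ if there is none. If $\mathbf w$ and $\mathbf w'$ have the same patch $l\ge1$, their weight is $\sigma_T(w^l,w'^l)$. Otherwise it is $0$.

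Let $1_l$ be the indicator of patch $l$. The operator of the move $T$ is

$$\sum_{l\ge1}1_l\,\big(P_T\text{ on replica }l\ \otimes\ P_T^+\text{ on each other replica}\big)\,1_l\ \succeq\ 0 .$$

To bound the bias, replace each $P_T^+$ by the identity, which can only increase the quadratic form. In the $l$-th term, fix the other replicas and apply (3). The bias is at most

$$\sum_{l\ge1}(1-z)^{l-1}(\beta+O(\eta))z\le\beta+O(\eta).$$

**The vectors.** Take orthonormal vectors $\mathbf e_l$. Give a state in patch $l\ge1$ the vector $\mathbf e_l\otimes\Psi(w^l)$. Give all states in patch $0$ a common unit vector orthogonal to these.

Let $z_T\ge z$ be the probability that a $T$-step in one replica has an endpoint in $Z$. Condition on the first replica in which this happens. The bias of the vectors on the move $T$ is

$$\sum_{l=1}^M(1-z_T)^{l-1}(z_T-\mathrm{loss}_T)\ge1-\eta-\frac{\mathrm{loss}_T}{z}.$$

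By (3), its average over $T$ is at least $\rho-O(\sqrt\eta)$.

**The local distributions.** To define $\mu_X$, split $X$ by patch and give each part an independent uniform sign. On the part in patch $l\ge1$, multiply this sign by $\prod_cg_c(w_c^l)$. Here the $g_c$ are independent random sign functions, chosen as follows.

- If $w^l_c$ takes at most two values on the part, $g_c$ has mean zero and its correlation is the inner product of the corresponding vectors $\Phi$.
- Otherwise $g_c$ is a random hyperplane rounding of the vectors $\Phi(w_c^l)$.

For pairs the first rule always applies, which gives condition 1 of Definition 2.3.

For condition 2, suppose $|X|\le L$ and the states of $X$ agree outside $L$ moves. A copy that takes three or more values must be met by two of these moves. There are at most $L^2$ such copies. All other copies have the same law on $X'$ under $\mu_X$ and under $\mu_{X'}$.

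In each exceptional copy the states differ in at most $L$ bits. By (1), their vectors $\Phi$ agree up to sign and an error $o(1)$. Under either rule, with probability $1-o(1)$, all products $g_c(w)g_c(w')$ then equal $\sigma(w,w')$. So the two distributions on $X'$ are within $o(1)\le\eta$. ∎

### 3.2 Proof of Lemma 3.4

The functions $u\Phi$ and $u$ are smooth and compactly supported. By (2) and the central limit theorem,

$$mD\langle u\Phi,(1-P)u\Phi\rangle\to\mathcal E(u\Phi),\qquad mD\langle u,(1-P^+)u\rangle\to\mathcal E(u).$$

The norm of $u$ on $\mathcal B$ also converges to its Gaussian norm. By Lemma 3.3(a),

$$\frac{\langle U\Psi,\bar K\,U\Psi\rangle}{\|U\|^2}\ge\Big(1-\frac{(1+2\eta)\Lambda}{mD}\Big)^r\ge\rho-O(\eta),$$

$$\frac{\langle U,\bar K^+U\rangle}{\|U\|^2}\ge\Big(1-\frac{2\eta\Lambda}{mD}\Big)^r\ge1-O(\eta).$$

The final bounds also hold for $K$ and $K^+$. Write $U,U'$ for the values at the two ends of a random step. We obtain

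$$\mathbb E[UU'\chi]\ge(\rho-O(\eta))\|U\|^2,\qquad \mathbb E(U-U')^2=O(\eta)\|U\|^2 .$$

By Cauchy–Schwarz, $\mathbb E|U^2-U'^2|=O(\sqrt\eta)\|U\|^2$. The integral in the lemma equals

$$\mathbb E\big[\max(U^2,U'^2)-\chi\min(U^2,U'^2)\big]\le\mathbb E|U^2-U'^2|+\mathbb E[UU'(1-\chi)] .$$

Since $\mathbb E[UU']\le\|U\|^2$, the lemma follows. ∎

### 3.3 Proof of Lemma 3.5

We first embed one copy in the Gaussian space. Let $W=\{w\in\mathcal B:u(w)>0\}$, and let $g$ be supported on $W$. The matrices $A(w)$ lie on a lattice of mesh $2/\sqrt D$.

Choose a uniformly random ordering $\pi$ of the bits in each of the $m$ rows. Among the $w$ with a given value of $A(w)$, exactly one has its $+1$ bits forming an initial segment of every row. Restricting $g$ to these points gives a function on the lattice. We regard it as an odd function $g_\pi$ on the double cover, using the chosen signs $\Phi(w)$.

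Extend $g_\pi$ to be constant on the cubical cell around each lattice point $y$. Then multiply it on that cell by

$$\sqrt{\Pr[A(w)=y]/\gamma(\text{cell})}\,.$$

Call the result $\iota_\pi g$. By the de Moivre–Laplace theorem, the multiplier is $1+o(1)$ uniformly on $\Omega$. The map $\iota:g\mapsto(\iota_\pi g)_\pi$ is an exact isometry, because $\mathbb E_\pi\|\iota_\pi g\|^2=\|g\|^2$.

**Claim 3.6.** *For $g$ supported on $W$, we have $\langle g,Pg\rangle\le\mathbb E_{\pi,\alpha}\langle\iota_\pi g,\rho^{H_\alpha/r}\iota_\pi g\rangle$.*

*Proof.* Given the row sums of its endpoints, a random edge of $\mathcal B$ is distributed as the corresponding edge of the restriction to a random $\pi$. So (2) equals $\mathbb E_\pi\mathcal E_\pi$, where $\mathcal E_\pi$ is the sum of the squared difference quotients of $g_\pi$ with binomial weights. Each weight is $1+o(1)$ times the Gaussian measure of an adjacent cell.

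Fix $\pi$. Put $F=\iota_\pi g$ and $\bar H=\mathbb E_\alpha H_\alpha$, and let $\hat F$ be the multilinear interpolation of $g_\pi$. For large $D$ it has compact support over $\Omega$.

On a lattice cube, each partial derivative of $\hat F$ is a convex combination of difference quotients along parallel edges. Also, $\hat F$ differs from a corner value by at most the sum of the absolute differences along the edges. Hence

$$\mathcal E(\hat F)\le(1+o(1))\mathcal E_\pi,\qquad\|\hat F-F\|^2\le o(1)\,(\mathcal E_\pi+\|F\|^2).$$

We deduce that $\mathcal E_\pi\ge(1-\eta)\Lambda\langle F,\bar HF\rangle$. If $\mathcal E_\pi\ge\kappa\Lambda\|F\|^2$, this follows from $\bar H\preceq\kappa$. Otherwise $\|\hat F-F\|=o(\|F\|)$, and it follows from Lemma 3.3(b) for $\hat F$ together with $1\preceq\bar H\preceq\kappa$.

Finally, $(1-\eta)\Lambda/(mD)\ge t/r$ and $1-tH_\alpha/r\preceq\rho^{H_\alpha/r}$. Averaging over $\pi$ proves the claim. ∎

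Tensor products preserve the order of positive semidefinite operators. Operators on different tensor factors commute, so the AM–GM inequality gives

$$\rho^{H_{\alpha_1}/r}\otimes\dots\otimes\rho^{H_{\alpha_r}/r}\preceq\frac1r\sum_{c=1}^r1\otimes\dots\otimes\rho^{H_{\alpha_c}}\otimes\dots\otimes1 .$$

Since $\iota$ is an isometry, every $g$ supported on $W^C$ satisfies

$$\langle g,\bar Kg\rangle\le\mathbb E_{c,\pi,\alpha}\,\mathbb E_{(w_{c'})_{c'\ne c}}\langle\iota_\pi g,\rho^{H_\alpha}\iota_\pi g\rangle .\tag{4}$$

On the right, $c$ is a uniform copy and $g$ is viewed as a function of that copy alone.

Now suppose $|g|\le1_{Z_\tau}$. Fix the other copies and put $v=\prod_{c'\ne c}u(w_{c'})^2$. Let $\epsilon_D=o(1)$ bound the variation of $u$ on a cell. Then $|\iota_\pi g|\le(1+o(1))1_{\Omega'}$ for the spectral set

$$\Omega'=\{A\in\Omega:(u(A)+\epsilon_D)^2v>\tau\}.$$

Covering $\Omega'$ by cells gives $\gamma(\Omega')\le(1+o(1))\Pr_{w_c}[(u(w_c)+2\epsilon_D)^2v>\tau]$. We therefore define

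$$\mathrm{vol}^+(\tau)=\Pr\Big[(u(w_1)+2\epsilon_D)^2\prod_{c>1}u(w_c)^2>\tau\Big].$$

This is at least $\mathrm{vol}(\tau)$, and its integral is $(1+o(1))\|U\|^2$. By (4) and Lemma 3.3(c),

$$\langle g,\bar Kg\rangle\le(1+o(1))(\beta+\eta)\,\mathrm{vol}^+(\tau).$$

Passing from $\bar K$ to $K$ adds at most $\eta\|g\|^2\le\eta\,\mathrm{vol}(\tau)$. ∎

### 3.4 Proof of Lemma 3.3

Choose $\nu>0$ small in terms of $\eta$. Choose an integer $\kappa\ge1$ with $\rho^\kappa\le\eta/2$, and then a large integer $B$. In this section $o(1)$ refers to $n\to\infty$ and implied constants are absolute.

**Claim 3.7.** *For every $x>0$, $\ \mathbb E\sum_{a<b}(b-a)\,1[\lambda_b-\lambda_a\le x]\le n^2x^2$.*

*Proof.* The sum counts the pairs and triples of eigenvalues with diameter at most $x$. The eigenvalue density is proportional to $\prod_{a<b}|\lambda_a-\lambda_b|\,e^{-\sum\lambda_a^2/4}$, and it vanishes at collisions.

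Put $\phi(y)=y/(y^2+x^2)$ and $\Xi_a=\sum_{b\ne a}\phi(\lambda_a-\lambda_b)$. Integration by parts gives

$$\mathbb E\sum_a\Big[\partial_a\Xi_a+\Xi_a\sum_{c\ne a}\frac1{\lambda_a-\lambda_c}\Big]=\frac12\,\mathbb E\sum_a\lambda_a\Xi_a\le\frac{n^2}4 .$$

On the left, a pair with difference $y$ contributes

$$2\phi'(y)+\frac{2\phi(y)}y=\frac{4x^2}{(y^2+x^2)^2}.$$

A triple with cyclic differences $y_1+y_2+y_3=0$ contributes

$$\sum_{\rm cyclic}\frac{\phi(y_1)+\phi(y_2)}{y_1+y_2}=\frac{3x^4+\frac12x^2\sum_iy_i^2}{\prod_i(y_i^2+x^2)} .$$

All these terms are positive. Each is at least $3/(8x^2)$ when the diameter is at most $x$. ∎

**The domain.** Put $\delta=n^{-1/2-\nu}$ and $\omega=n^{-1/2+\nu}$, and define

$$Y_p=\sum_{a\le p<b}\min\big(\delta^{-2},(\lambda_b-\lambda_a)^{-2}\big)\,1[\lambda_b-\lambda_a\le n^{-1/2+3\nu}] .$$

Apply Claim 3.7 at $O(\nu\log n)$ dyadic scales. This gives $\sum_p\mathbb EY_p=O(\nu n^2\log n)$. Fix $p\in[n/3,2n/3]$ with $\mathbb EY_p=O(\nu n\log n)$.

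Let $\Delta=\bar\lambda_{p+1}-\bar\lambda_p$, which is of order $n^{-1/2}$. Define $\Omega$ by the three conditions

$$\lambda_{p+1}-\lambda_p>\delta/2,\qquad\max_{n/4\le a\le3n/4}|\lambda_a-\bar\lambda_a|<3\omega,\qquad\|A\|_{\rm op}<n .$$

The semicircle density is smooth and positive in the bulk. So on $\Omega$, for $a\le p<b$,

$$\lambda_b-\lambda_a=(1+o(1))(b-a)\Delta\qquad\text{if }n^{2\nu}\le b-a\le n^{1-\nu}.\tag{5}$$

For smaller $b-a$, the difference is at most $n^{-1/2+3\nu}$. For larger $b-a$, it is at least a constant times $(b-a)\Delta$. Set

$$\Lambda=(1-5\nu)\Delta^{-2}\log n .$$

**Frames.** Write $A=V\operatorname{diag}(\lambda)V^T$, where $V$ is Haar distributed on $O(n)$ and independent of $\lambda$. An odd function is the same as a function $F(\lambda,V)$ that changes sign when a column $a\le p$ is negated and is unchanged when a column $b>p$ is negated.

Let $R_{ab}$ be the derivative along the unit-speed rotation of columns $a$ and $b$. This rotation moves $A$ at speed $|\lambda_b-\lambda_a|$ in the unit direction $\pm(\mathbf v_a\mathbf v_b^T+\mathbf v_b\mathbf v_a^T)$. These directions are orthogonal to one another and to changes of $\lambda$. Hence, almost everywhere,

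$$|\nabla F|^2\ge\sum_{a<b}\frac{(R_{ab}F)^2}{(\lambda_b-\lambda_a)^2},\qquad|\nabla\Phi|^2=\sum_{a\le p<b}\frac1{(\lambda_b-\lambda_a)^2}.\tag{6}$$

**Proof of (a).** Let $u$ be the product of three piecewise linear cutoffs:

- one rising from $0$ to $1$ as $\lambda_{p+1}-\lambda_p$ goes from $\delta$ to $2\delta$;
- one falling from $1$ to $0$ as the maximum in the definition of $\Omega$ goes from $\omega$ to $2\omega$;
- one falling from $1$ to $0$ as $\|A\|_{\rm op}$ goes from $n/4$ to $n/2$.

We have $\Pr[\lambda_{p+1}-\lambda_p\le2\delta]\le4\delta^2\,\mathbb EY_p=o(1)$. Together with rigidity, this gives $\|u\|^2=1-o(1)$. Eigenvalues are $\sqrt2$-Lipschitz, so

$$\mathcal E(u)=O(\mathbb EY_p+\omega^{-2}+1)=O(\nu\Lambda).$$

Next, $\mathcal E(u\Phi)=\mathcal E(u)+\int u^2|\nabla\Phi|^2d\gamma$. We split the second sum in (6), noting that at most $\ell$ of its pairs have $b-a=\ell$.

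- Pairs with $b-a<n^{2\nu}$ contribute at most $4\,\mathbb EY_p=O(\nu\Lambda)$.
- Pairs in the range of (5) contribute at most $(1+o(1))\Delta^{-2}\log n$.
- The remaining pairs contribute $O(\nu\Delta^{-2}\log n)$.

For small $\nu$, this proves (a) with room to spare. Convolving $u$ with a narrow radial mollifier makes it smooth, keeps it spectral, and preserves these bounds.

**The operators.** Divide the indices above $p$ into consecutive blocks $J$ of size $B$. Let $\alpha=(a,J)$ range over the pairs for which $p-a$ and all $b-p$ with $b\in J$ lie in $[n^{3\nu},\frac12n^{1-\nu}]$. Draw $\alpha$ with probability proportional to

$$\theta_\alpha=\big((\min J-a)\Delta\big)^{-2}.$$

The group $SO(B+1)$ acts on the columns $\{a\}\cup J$. Let $\Pi$ denote averaging over the subgroup $SO(B)$ that acts on $J$. On each orbit of $SO(B+1)$, a function in the range of $\Pi$ is a function of $\mathbf v_a$ on a sphere $S^B$. Let $\Pi_\ell$ be $\Pi$ followed by projection onto spherical harmonics of degree $\ell$. Define

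$$H_\alpha=\sum_\ell\min(\ell,\kappa)\,\Pi_\ell+\kappa(1-\Pi).$$

These operators commute with column sign changes, so they act on odd functions.

Negating $\mathbf v_a$ and one column of $J$ is an element of $SO(B+1)$, and it negates every odd $F$. Hence $\Pi F$ is an odd function on each sphere. In particular $\Pi_0F=0$, and $1\preceq H_\alpha\preceq\kappa$.

**Proof of (c).** Let $g:S^B\to[-1,1]$ be odd, with harmonic components $g_\ell$. Apply Borell's theorem to $g(Y/|Y|)$ on $\mathbb R^{B+1}$. By the Funk–Hecke formula, it gives

$$\sum_\ell c_\ell\|g_\ell\|^2\le\beta .$$

Here $c_\ell$ is the mean of the normalized Gegenbauer polynomial of degree $\ell$ at the cosine of the angle between $Y$ and $Y'$. We have $c_\ell\ge0$, because the Gaussian noise operator is positive semidefinite.

As $B\to\infty$, the cosine tends to $\rho$ in probability and the polynomial tends to $x^\ell$. Thus $c_\ell\ge\rho^\ell-\eta/2$ for all $\ell\le\kappa$, once $B$ is large.

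On every orbit, the mean of $F\cdot\rho^{H_\alpha}F$ is therefore at most $\beta+\eta/2+\rho^\kappa\le\beta+\eta$. A spectral set is a union of orbits, so (c) follows.

**Proof of (b).** Let $\mathcal C$ and $\mathcal C_0$ be the Casimir operators $-\sum R_{cc'}^2$ of $SO(B+1)$ and $SO(B)$. Both commute with $\Pi$, and $\mathcal C\succeq\mathcal C_0$.

On the range of $\Pi_\ell$, we have $\mathcal C_0=0$ and $\mathcal C=\ell(\ell+B-1)\ge B\ell$. On the kernel of $\Pi$, we have $\mathcal C_0\succeq1$. Therefore $\mathcal C-\mathcal C_0+B\kappa\,\mathcal C_0\succeq BH_\alpha$. Equivalently,

$$\int_\Omega\Big[\sum_{b\in J}(R_{ab}F)^2+B\kappa\sum_{b<b'\in J}(R_{bb'}F)^2\Big]d\gamma\ge B\langle F,H_\alpha F\rangle .\tag{7}$$

Multiply (7) by $\theta_\alpha$, sum over $\alpha$, and compare the left side with (6).

- A term $(R_{ab}F)^2$ with $a\le p<b$ occurs at most once. By (5), its coefficient $\theta_\alpha$ is $(1+o(1))(\lambda_b-\lambda_a)^{-2}$.
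- A term $(R_{bb'}F)^2$ inside a block has total coefficient $O(B\kappa\,n^{1-3\nu})$. Its coefficient in (6) is at least $(7\omega)^{-2}=n^{1-2\nu}/49$, which is larger for large $n$.

So the left side is at most $(1+o(1))\mathcal E(F)$. Finally,

$$B\sum_\alpha\theta_\alpha=(1-4\nu+o(1))\Delta^{-2}\log n .$$

This proves (b). ∎

## 4 Proof of Lemma 3.2

Put $\theta=\zeta/10$ and $\eta=\theta\,2^{-k-1}/(k+1)$. Choose an integer $L'\ge1$ with $k^2(1-\theta)^{L'}\le\eta$, and put $L=kL'$. We may assume $0\le\rho\le1$.

**The instance.** Let $q$ be large in terms of the game and $\theta$, and put $N=q|\mathcal T|$. Divide the $d$ directions into blocks $\mathcal J_1,\dots,\mathcal J_N$ of nearly equal size. Assign a move $T(s)$ to each $s\in[N]$, using every move $q$ times. For $i\in\mathcal N$, let $N_i=\{s:i\in T(s)\}$.

Let $w_i(x)\in\Sigma$ be a uniformly random function of the coordinates of $x$ in $\bigcup_{s\in N_i}\mathcal J_s$, chosen independently for each $i$. Along an edge with direction in $\mathcal J_s$, the pair $(w(x),w(x'))$ is a $T(s)$-step. Give this edge the weight

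$$\sigma_{xx'}=\sigma_{T(s)}(w(x),w(x')).$$

**Lemma 4.1.** *For all large $d$, with probability at least $\theta/3$, there is a feasible solution of $\mathrm{SDP}_k$ with $\mathbb E_{xx'}\sigma_{xx'}\langle\mathbf y_x,\mathbf y_{x'}\rangle\ge\rho-4\theta$.*

**Lemma 4.2.** *With probability tending to $1$ as $d\to\infty$, every $f:Q_d\to\{\pm1\}$ satisfies $\mathbb E_{xx'}\sigma_{xx'}f(x)f(x')\le\beta+\theta$.*

Fix $w$ satisfying both lemmas. Choose independent signs $s_{xx'}$ with means $\sigma_{xx'}$. There are $d2^{d-1}$ edges and only $2^{2^d}$ assignments. By Hoeffding's inequality and a union bound, with high probability this changes the objective of every assignment, and of the fixed SDP solution, by at most $\theta$. This proves Lemma 3.2.

### 4.1 Proof of Lemma 4.1

For $X\subseteq Q_d$ with $|X|\le k$, define a distribution $\nu_X$ as follows. Select each direction independently with probability $\theta$, and partition $X$ according to the selected coordinates. On each part $X_0$, independently, draw $g\sim\mu_{w(X_0)}$ and set $f(x)=\pm g(w(x))$, with one uniform sign for the whole part.

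The pair correlations are

$$(1-\theta)^{|x-x'|}\langle\Psi(w(x)),\Psi(w(x'))\rangle .$$

They form a positive semidefinite matrix, by the Schur product theorem.

Except with probability $\eta$, every part has diameter at most $L'$. Its states then agree outside at most $L$ moves. So the marginal of $\nu_X$ on any $Y\subseteq X$ is within $(k+1)\eta$ of $\nu_Y$.

Put $m_\emptyset=1$, and $m_Y=(1-\theta)\,\mathbb E_{\nu_Y}\prod_{x\in Y}f(x)$ for nonempty $Y$. Define

$$\nu'_X(f)=2^{-|X|}\sum_{Y\subseteq X}m_Y\prod_{x\in Y}f(x).$$

These functions sum to $1$ and are exactly consistent under marginals. Pointwise, $\nu'_X$ differs from $(1-\theta)\nu_X+\theta2^{-|X|}$ by at most $2(k+1)\eta=\theta2^{-k}$. Hence it is nonnegative.

The new correlation matrix is a convex combination of the old one and the identity. So we have a feasible solution of $\mathrm{SDP}_k$.

Its objective is at most $1$, and its mean over $w$ is at least $(1-\theta)^2\rho-o(1)\ge\rho-3\theta$. It is therefore at least $\rho-4\theta$ with probability at least $\theta/3$. ∎

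### 4.2 Proof of Lemma 4.2

Let $j_s\in\mathcal J_s$ be independent and uniform, and write $j_S=(j_s)_{s\in S}$. A *cylinder intersection* in $\prod_{s\in S}\mathcal J_s$ is an intersection of sets, each of which ignores one coordinate.

Call a function $\xi(j_S)$ with values in a finite set $\Sigma'$ *$\delta$-uniform* if

$$\big|\mathbb E\big[(1[\xi=b]-1/|\Sigma'|)\,1_\Gamma\big]\big|\le\delta$$

for every $b\in\Sigma'$ and every cylinder intersection $\Gamma$.

**Claim 4.3.** *For all $N,M,\epsilon$ there is $\delta>0$ with the following property. Let $\mathcal D$ be a family of nonempty subsets of $[N]$ that is closed under taking nonempty subsets. For $S\in\mathcal D$, let $\phi_S$ and $\xi_S$ be functions of $j_S$ with values in sets of size at most $M$, and suppose each $\xi_S$ is $\delta$-uniform.*

*Then the joint law of $(\phi_S,\xi_S)_{S\in\mathcal D}$ is within $\epsilon$ of a law of the following form. The $\xi_S$ are independent and uniform. Each $\phi_S$ is a function of $(\xi_R,\zeta_R)_{R\subseteq S}$, where the $\zeta_R$ are further independent uniform variables in $[0,1]$.*

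*Proof.* We use induction on $|\mathcal D|$. Let $S$ be maximal in $\mathcal D$, and let $\epsilon'$ be small.

There is a partition $\mathcal P$ of $\prod_{s\in S}\mathcal J_s$ such that, for every $(a,b)$, the function

$$1[\phi_S=a,\xi_S=b]-\Pr[\phi_S=a,\xi_S=b\mid\mathcal P]$$

has inner product at most $\epsilon'$ in absolute value with every cylinder intersection. To construct it, repeatedly refine by the $|S|$ sets that define a violating cylinder intersection. Each refinement raises the sum of the squared norms of the conditional probabilities by at least $\epsilon'^2$, and this sum is at most $1$. So $\mathcal P$ is generated by at most $N/\epsilon'^2$ sets, each ignoring one coordinate.

Every other member of $\mathcal D$ omits an element of $S$. Once the $j_s$ with $s\notin S$ are fixed, any specification of all the other variables is therefore a cylinder intersection. Consequently, drawing $(\phi_S,\xi_S)$ afresh from its law given the cell of $\mathcal P$ changes the joint law by at most $M^{2|\mathcal D|}\epsilon'$.

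The cells are themselves cylinder intersections. At a further cost of $M|\mathcal P|\delta$, we may therefore draw $\xi_S$ uniformly and independently. We then draw $\phi_S$ as a function of the cell, $\xi_S$ and $\zeta_S$.

The cell is determined by boundedly many functions of the tuples $j_{S\setminus s}$. Append these to the variables $\phi_{S\setminus s}$; when $|S|=1$ there is nothing to append. Now apply the induction hypothesis to $\mathcal D\setminus\{S\}$ with a larger $M$. ∎

For $x\in Q_d$ and $S\subseteq[N]$, put $x_S=x+\sum_{s\in S}e_{j_s}$. For nonempty $S\subseteq N_i$, put $\xi_{i,S}=w_i(x_S)$. Let $\xi_S=(\xi_{i,S})_{i:\,S\subseteq N_i}$.

For fixed $x$, the values of $\xi_S$ at different tuples $j_S$ are independent and uniform over the choice of $w$. There are $\exp(O(d^{|S|-1}))$ cylinder intersections. By Hoeffding's inequality, all the $\xi_S$ are $\delta$-uniform with probability $1-o(1)$. With high probability, this then holds for all but a $o(1)$ fraction of the vertices $x$. Call those vertices *good*.

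If $x$ is uniform and $\{S,S\setminus s\}$ is a uniform edge of $Q_N$, then $\{x_S,x_{S\setminus s}\}$ is within $o(1)$ of a uniform edge of $Q_d$. So it suffices to fix a good $x$ and an arbitrary $f$, and to show

$$\mathbb E\big[\sigma_{T(s)}(w(x_S),w(x_{S\setminus s}))\,f(x_S)f(x_{S\setminus s})\big]\le\beta+\theta/2 .\tag{8}$$

Apply Claim 4.3 to $\phi_S=f(x_S)$, with $\epsilon$ small compared with $\theta$. From now on we work in the resulting model. Its independent *basic variables* are the $\xi_{i,R}$ and $\zeta_R$, and we call $R$ their *index*.

Suppose $S$ contains a block for every move. Then the state at $x_S$ is

$$W_S=(\xi_{i,S\cap N_i})_{i\in\mathcal N}.$$

View $\phi_S$ as a function of these letters, with all other basic variables plugged in. This gives a random function $G_S:\Sigma^{\mathcal N}\to\{\pm1\}$ that is independent of $W_S$ and satisfies $\phi_S=G_S(W_S)$. For all other $S$, put $G_S=0$.

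With probability tending to $1$ as $q\to\infty$, the upper endpoint $S$ of a random edge contains at least $q/3\ge2$ blocks for each move. Fix such an $S$ and an element $s\in S$, and write $T=T(s)$.

Let $\mathcal L_s$ be the collection of basic variables with index contained in $S\setminus s$, excluding the letters of $W_{S\setminus s}$. Then $(W_S,W_{S\setminus s})$ is a $T$-step independent of $\mathcal L_s$, and $G_{S\setminus s}$ is determined by $\mathcal L_s$. Define

$$\Theta_s=\mathbb E[\phi_S\mid\mathcal L_s,W_S,W_{S\setminus s}]-\mathbb E[\phi_S\mid\mathcal L_s,W_S].$$

This has mean zero over the letters $\xi_{i,(S\cap N_i)\setminus s}$, $i\in T$, when all other basic variables are fixed.

Let $s'\in S$ be another block with $T(s')=T$. The indices of those letters contain $s'$, and the letters do not belong to $W_S$. So $\Theta_{s'}$ does not depend on them, and $\Theta_s$ and $\Theta_{s'}$ are orthogonal.

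Since $\mathbb E[\phi_S\Theta_s]=\|\Theta_s\|^2$, Bessel's inequality gives

$$\sum_{s\in S:\,T(s)=T}\|\Theta_s\|^2\le1 .$$

Hence $\|\Theta_s\|$ has average at most $\sqrt{3/q}$ over $s\in S$.

The pair $(G_S,\mathcal L_s)$ is independent of $W_S$. Therefore $\mathbb E[\phi_S\mid\mathcal L_s,W_S]=\mathbb E[G_S\mid\mathcal L_s](W_S)$, and

$$\begin{aligned}\mathbb E[\sigma_T(W_S,W_{S\setminus s})\phi_S\phi_{S\setminus s}]&\le\mathbb E\langle G_S,P_TG_{S\setminus s}\rangle+\|\Theta_s\|\\&\le\tfrac12\mathbb E\langle G_S,P_TG_S\rangle+\tfrac12\mathbb E\langle G_{S\setminus s},P_TG_{S\setminus s}\rangle+\|\Theta_s\| .\end{aligned}$$

The second inequality uses $P_T\succeq0$.

Now average over the edges of $Q_N$. A random endpoint of a random edge is independent of the direction of that edge. So the first two terms together contribute at most

$$\mathbb E_S\,\mathbb E\;\mathbb E_{T\in\mathcal T}\langle G_S,P_TG_S\rangle\le\beta .$$

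The remaining errors tend to $0$ as $q\to\infty$ and $\epsilon\to0$. This proves (8). ∎

## 5 Towards the complexity of Unique Games on the hypercube

The Main Theorem and Theorem 1.1 determine the gap curve for $\varepsilon\le\varepsilon^*$. For larger $\varepsilon$ we prove only the lower bound. In that range $h$ is not the correct curve even for general graphs [OW08].

The dimension required by our proof is enormous, mainly because of Claim 4.3. The weaker gap of [AKKT15] already appears in dimension about $1/\varepsilon^2$. We do not know whether polynomial dimension suffices for the sharp curve.

Finally, our result concerns relaxations with a fixed number of local constraints per set of vertices, and gives no lower bound for sum-of-squares. Whether any polynomial-time algorithm beats hyperplane rounding on the hypercube is not settled here.

## References

- [AKKT15] N. Agarwal, G. Kindler, A. Kolla, L. Trevisan. Unique Games on the hypercube. *Chicago J. Theoret. Comput. Sci.*, 2015. arXiv:1405.1374.
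- [Ald81] D. Aldous. Representations for partially exchangeable arrays of random variables. *J. Multivariate Anal.* 11, 1981.
- [And67] P. W. Anderson. Infrared catastrophe in Fermi gases with local scattering potentials. *Phys. Rev. Lett.* 18, 1967.
- [BBKSS21] M. Bafna, B. Barak, P. Kothari, T. Schramm, D. Steurer. Playing Unique Games on certified small-set expanders. STOC 2021.
- [Bor85] C. Borell. Geometric bounds on the Ornstein–Uhlenbeck velocity process. *Z. Wahrsch. Verw. Gebiete* 70, 1985.
- [EYY12] L. Erdős, H.-T. Yau, J. Yin. Rigidity of eigenvalues of generalized Wigner matrices. *Adv. Math.* 229, 2012.
- [FK99] A. Frieze, R. Kannan. Quick approximation to matrices and applications. *Combinatorica* 19, 1999.
- [FS02] U. Feige, G. Schechtman. On the optimality of the random hyperplane rounding technique for MAX CUT. *Random Structures Algorithms* 20, 2002.
- [GW95] M. Goemans, D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *J. ACM* 42, 1995.
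- [HL63] G. Herzberg, H. C. Longuet-Higgins. Intersection of potential energy surfaces in polyatomic molecules. *Discuss. Faraday Soc.* 35, 1963.
- [Kho02] S. Khot. On the power of unique 2-prover 1-round games. STOC 2002.
- [KKMO07] S. Khot, G. Kindler, E. Mossel, R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? *SIAM J. Comput.* 37, 2007.
- [KS09] S. Khot, R. Saket. SDP integrality gaps with local $\ell_1$-embeddability. FOCS 2009.
- [KT02] J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships. *J. ACM* 49, 2002.
- [KV15] S. Khot, N. Vishnoi. The Unique Games Conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$. *J. ACM* 62, 2015.
- [OAI26] OpenAI. The Unique Games Theorem. Preprint, September 2026.
- [OW08] R. O'Donnell, Y. Wu. An optimal SDP algorithm for Max-Cut, and equally optimal Long Code tests. STOC 2008.
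- [Raz11] R. Raz. A counterexample to strong parallel repetition. *SIAM J. Comput.* 40, 2011.
- [RS09] P. Raghavendra, D. Steurer. Integrality gaps for strong SDP relaxations of Unique Games. FOCS 2009.
- [Tro12] J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 2012.
- [VLG02] R. Vallejos, C. Lewenkopf, Y. Gefen. Orthogonality catastrophe in parametric random matrices. *Phys. Rev. B* 65, 2002.
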